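\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{theoremn}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMb}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
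\newcommand{\CC}{\mathbb{C}}

\begin{document}

\begin{abstract}
Let $\Mb_{g,n}$ be the moduli space of stable $n$-pointed curves of genus $g$. We prove that, for all but finitely many pairs $(g,n)$ with $g\geq 4$, the birational class of $\Mb_{g,n}$ has no deformations: in a connected family of projective varieties which are smooth, or have canonical singularities, either every member is birational to $\Mb_{g,n}$ or none is. In particular the canonical model of $\Mb_{g,n}$ is an isolated point of the moduli space of varieties of general type. We also show that fibrations onto birational models of $\Mb_{g,n}$ persist under deformation.
\end{abstract}

\title{The deformations of the birational class of $\Mb_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section*{Introduction}
The moduli space $\Mb_{g,n}$ of stable $n$-pointed curves of genus $g$ is expected to have no symmetries and no deformations besides the evident ones. Its symmetries were determined by \textit{A. Bruno} and \textit{M. Mella} in genus zero \cite{BM}, and by \textit{A. Massarenti} in positive genus \cite{Ma}, starting from the fibration theorem of \cite{GKM}: one has $\Aut(\Mb_{g,n})\cong S_n$ whenever $2g-2+n\geq 3$. The absence of deformations was predicted by \textit{M. Kapranov}. It was proved by \textit{P. Hacking} for the stack $\cMb_{g,n}$ \cite{Hac}, and by \textit{B. Fantechi} and \textit{Massarenti} for the coarse space when $g+n>4$ \cite{FM}.

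These results concern one particular compactification. However, $\Mb_{g,n}$ is of general type for all but finitely many pairs with $g\geq 4$ \cite{HM,EH,Log}, and the moduli of a variety of general type are those of its birational class, that is, of its canonical model. For $\Mb_{g,n}$ this model exists by \cite{BCHM}, but it has no known description. Kapranov's prediction thus leads to the following problem.

\begin{question}
Can a variety birational to $\Mb_{g,n}$ be deformed into one which is not?
\end{question}

The rigidity of a single model does not answer it. For instance $\PP^4$ is rigid, and yet \textit{B. Hassett}, \textit{A. Pirutka} and \textit{Y. Tschinkel} found smooth rational fourfolds which deform to varieties that are not even stably rational \cite{HPT}. We prove that, with finitely many exceptions, nothing of the kind happens for moduli of curves of genus at least four.

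\begin{theoremn}
The following statements hold for all but finitely many pairs $(g,n)$ with $g\geq 4$. Let $\cX\rightarrow B$ be a flat projective family over a connected scheme of finite type over $\CC$, and let $X_0$ be one of its fibers.
\begin{itemize}
\item[-] If all fibers have canonical singularities and $X_0$ is birational to $\Mb_{g,n}$, then all fibers are birational to $\Mb_{g,n}$.
\item[-] If $B$ is a smooth curve and $X_0$ is a klt variety birational to $\Mb_{g,n}$, then all but finitely many fibers are birational to $\Mb_{g,n}$.
\item[-] If the family is smooth and the maximal rationally connected quotient of $X_0$ is birational to $\Mb_{g,n}$, then the same is true for all fibers.
\item[-] If the family is smooth, $B$ is a smooth curve and $X_0$ has a fibration onto a klt variety birational to $\Mb_{g,n}$, then all but finitely many fibers have a fibration onto a variety birational to $\Mb_{g,n}$.
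\end{itemize}
\end{theoremn}

In particular the canonical model of $\Mb_{g,n}$ has no moduli. The third statement applies, for example, when $X_0$ is stably birational to $\Mb_{g,n}$.

Some pairs must be excluded. Indeed $\Mb_4$ is rational \cite{SB}, so the product of the family of \cite{HPT} with $\PP^5$ is a counterexample for $(g,n)=(4,0)$. We do not determine the list of exceptions. A hypothesis on the singularities is needed too, because every variety is birational to a hypersurface of large degree, and this deforms to smooth hypersurfaces of infinitely many birational types.

The proof does not require any description of the models of $\Mb_{g,n}$. We work instead with the $n$-th fiber power $\cC^n_g$ of the universal \emph{smooth} curve, and establish three properties. This space has no infinitesimal deformations, and neither do its line bundles. It has no uniruled subvarieties of codimension at most two. Finally, its line bundles have finite dimensional spaces of sections. By the second property every klt model contains an open set which is proper over $\cC^n_g$ minus a locus of codimension at least three. By the first, a deformation of the model is formally trivial on a smaller open set. The third makes this formal trivialization algebraic, and yields a dominant rational map from $\Mb_{g,n}$ to the general fiber. A valuative argument, in the style of \textit{S. Abhyankar} and \textit{T. Matsusaka}, shows that this map has degree one.

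The first property is deduced from Hacking's vanishing theorem. The second is modeled on a theorem of \textit{R. Weissauer} for abelian varieties \cite{We}, and for $n=0$ it is not new: by \cite[Theorem 1.3]{CG} a subvariety of $M_g$ of codimension $r$ is not uniruled if $g\geq 1250r+1$. We include a proof of the case we need, without an explicit bound, so that our argument does not depend on that preprint. It combines the Reid-Tai analysis of \cite{HM}, restriction to curves with a fixed tail as in \cite{EH}, and differentiation of sections as in \cite{EKL}. We blow down deformations following \textit{J. Wahl} \cite{Wa}; for fibrations, arguments of this type appear in \cite{Ko5} and \cite{Pa}.

Section \ref{NP} collects the results we quote. In Section \ref{inf} we compute the infinitesimal deformations of $\cC^n_g$, and in Section \ref{uni} we study its uniruled subvarieties. The first two statements of the Theorem are proved in Section \ref{bir}, and the last two in Section \ref{fib}.

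\section{Notation and Preliminaries}\label{NP}
The base field is $\CC$, and varieties are irreducible. A \textit{fibration} is a surjective morphism with connected fibers between normal projective varieties. We set $R=\CC[[t]]$, $K=\CC((t))$ and $S_k=\Spec(R/t^{k+1})$.

\subsubsection*{Powers of the universal curve}
Let $\pi:\cMb_{g,1}\rightarrow\cMb_g$ be the universal curve and $\omega$ its relative dualizing sheaf. We denote by $\cC^n_g$ the $n$-th fiber power of $\cM_{g,1}$ over $\cM_g$, and by $\omega_i$ the pull-back of $\omega$ from the $i$-th factor. The complement of the diagonals in $\cC^n_g$ is $\cM_{g,n}$. For $g\geq 4$ the curves with automorphisms have codimension $g-2$ in $\cM_g$. So the points of $\cC^n_g$ with trivial stabilizer form a smooth quasi-projective variety $C^n_g$, birational to $\Mb_{g,n}$, whose complement has codimension $g-2+n$.

\subsubsection*{Tautological bundles}
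Let $\Delta=\bigcup\Delta_i$ be the boundary of $\cMb_g$, let $\delta=\sum\delta_i$ be its class, and let $\Delta_i^\circ\subset\Delta_i$ be the locus of curves with exactly one node. We write
$$\mathbb{E}=\pi_*\omega,\qquad \cE=\pi_*\omega^2\cong\Omega_{\cMb_g}(\log\Delta),\qquad \lambda=c_1(\mathbb{E}),\qquad \kappa=12\lambda-\delta.$$
Then $c_1(\cE)=13\lambda-\delta$. The class $\kappa$ is ample, while $\omega$, $\mathbb{E}$ and $\cE$ are nef \cite{ACG,Ko3}. Hence $\omega+\pi^*\kappa$ is ample on $\Mb_{g,1}$. For $k\geq 2$ the bundle $\pi_*\omega^k$ is ample on every complete curve with a non-constant map to $\cM_g$ \cite{EV}. On a complete curve in $\cMb_{g,1}$ meeting $\cM_{g,1}$ one has the inequality of degrees
\begin{equation}\label{ara}
\kappa\leq 4g(g-1)\,\omega.
\end{equation}
This is the Hodge index inequality $(\omega-(2g-2)\sigma)^2\leq 0$ on the associated semistable surface with its section $\sigma$.

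\subsubsection*{The Satake compactification}
For $g\geq 3$ a multiple of $\lambda$ maps $\Mb_g$ onto a normal projective compactification of $M_g$ whose boundary has codimension two. So any two points of $M_g$ lie on a complete irreducible curve. The morphism remembers only the Jacobian of the normalization. Therefore, for $g\geq 5$, the image of the complement of $M_g\cup\Delta_1^\circ$ has codimension three.

\subsubsection*{Automorphisms of stable curves}
The \textit{age} of a linear map with eigenvalues $e^{2\pi i a_j}$, $0\leq a_j<1$, is $\sum a_j$. If $\gamma$ is an automorphism of a stable curve $C$, we denote by $a(\gamma)$ its age on the cotangent space of $\cMb_g$ at $C$.

\begin{Theorem}[{\cite[Theorem 2]{HM}}]\label{RT}
If $g\geq 4$ and $\gamma\neq 1$ then $a(\gamma)\geq 1$, unless $C$ has an elliptic tail and $\gamma$ is the identity outside of it. In the latter case $\gamma$ has order at most $6$.
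\end{Theorem}

\subsubsection*{Exceptional divisors}
Recall that canonical singularities are klt, and klt singularities are rational.

\begin{Theorem}[Hacon - McKernan \cite{HMK}]\label{RCC}
The fibers of a resolution of a klt variety are rationally chain connected. In particular every exceptional divisor over a klt variety is uniruled.
\end{Theorem}

\begin{Theorem}[{Abhyankar \cite{Ab}, \cite[VI.1]{Ko4}}]\label{Abh}
Let $P$ be a smooth projective variety. Let $w$ be a discrete valuation of the function field of $P_K$, whose ring dominates $R$ and whose residue field has transcendence degree $\dim P$ over $\CC$. Then either $w$ is the order of vanishing along the closed fiber of $P_R$, or its residue field is the function field of a ruled variety.
\end{Theorem}

\begin{Theorem}[Kawamata \cite{Ka}]\label{Kaw}
If a fiber of a flat family over a smooth curve has canonical singularities, then near this fiber the total space and the other fibers have canonical singularities.
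\end{Theorem}

\subsubsection*{Local cohomology}
Let $F$ be a vector bundle on a smooth Deligne-Mumford stack $\cY$. Removing a closed substack of codimension at least three does not change $H^1(\cY,F)$. Let $\Sigma\subset\cY$ be a smooth closed substack of codimension $c\in\{1,2\}$, with normal bundle $N$. The only non-zero local cohomology sheaf of $F$ along $\Sigma$ is $\cH^c_\Sigma(F)$, and it has an exhaustive filtration with quotients $F\otimes\det N\otimes\Sym^kN$, $k\geq0$. So $H^1(\cY,F)\rightarrow H^1(\cY\setminus\Sigma,F)$ is surjective provided that
\begin{equation}\label{loc}
H^{2-c}(\Sigma,F\otimes\det N\otimes\Sym^kN)=0\quad\text{for all }k\geq 0.
\end{equation}

\section{Infinitesimal deformations of $\cC^n_g$}\label{inf}

We pass from $\cMb_g$ to $\cM_g$ by removing the boundary strata one codimension at a time. For $h\geq 2$ and $m\geq 1$, call a bundle on $\cM_{h,m}$ \textit{negative} if it has the form
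$$P\otimes\omega_1^{-k_1}\otimes\dots\otimes\omega_m^{-k_m},\qquad k_1,\dots,k_m\geq 1,$$
where $P$ is either $\cO$ or the pull-back of $T_{\cM_h}$.

\begin{Lemma}\label{neg}
If $G$ is a negative bundle then $H^0(\cM_{h,m},G)=0$. If moreover $h\geq 3$ and $m\leq 2$ then $H^1(\cM_{h,m},G)=0$.
\end{Lemma}
\begin{proof}
For the first claim fix a smooth curve $C$. It is enough to show that $\bigotimes\omega_i^{-k_i}$ has no sections on the complement of the diagonals in $C^m$. This is clear for $m=1$. If $m\geq 2$, a non-zero section is, as a function of $x_m$, a rational section of a line bundle of negative degree. So it has a pole of some order $j\geq 1$ along a diagonal $x_m=x_i$. Its leading coefficient is a non-zero section of the same kind in $m-1$ variables, with $k_i$ replaced by $k_i+k_m+j$. We conclude by induction.

Let $h\geq 3$. For $m=1$ the Leray spectral sequence and Serre duality give
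$$H^1(\cM_{h,1},G)=H^0(\cM_h,P\otimes(\pi_*\omega^{k_1+1})^\vee).$$
This vanishes, because $\cM_h$ is covered by complete curves and $P^\vee\otimes\pi_*\omega^{k_1+1}$ is ample on them. For $m=2$ extend $G$ to $\cC^2_h$ by the same formula. By the K\"unneth formula its direct images on $\cM_h$ vanish in degrees $0$ and $1$, so $H^1(\cC^2_h,G)=0$. The diagonal is $\cM_{h,1}$, with normal bundle $\omega^{-1}$, and it satisfies (\ref{loc}) by the case $m=1$.
\end{proof}

\begin{Proposition}\label{van}
If $g\geq 4$ and $n\geq 0$ then $H^1(\cC^n_g,\cO)=H^1(\cC^n_g,T_{\cC^n_g})=0$.
\end{Proposition}
\begin{proof}
Suppose first that $n=0$, and let $F$ be either $\cO$ or $T_{\cMb_g}(-\log\Delta)$. We have $H^1(\cMb_g,F)=0$, by \cite{AC} in the first case and by \cite[Theorem 2.2]{Hac} in the second. This is still true after removing the curves with at least three nodes. So it suffices to check (\ref{loc}) for the strata $\Sigma$ of curves with exactly $c$ nodes, first for $c=2$ and then for $c=1$.

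We may replace $\Sigma$ by its finite \'etale cover $\prod_v\cM_{g_v,n_v}$, where $v$ runs over the vertices of the dual graph. There $N$ is the sum of the line bundles $N_e$ indexed by the nodes, $N_e$ being the product of the tangent lines to the two branches. Thus the bundle in (\ref{loc}) is a sum of bundles $F\otimes\bigotimes_eN_e^{k_e}$ with all $k_e\geq 1$. Now $T(-\log\Delta)_{|\Sigma}$ is an extension of $T_\Sigma$ by a trivial bundle, and for $h\geq2$ the bundle $T_{\cM_{h,m}}$ is an extension of the pull-back of $T_{\cM_h}$ by $\bigoplus\omega_i^{-1}$. Hence $F\otimes\bigotimes_e N_e^{k_e}$ has a filtration whose quotients are exterior products $\boxtimes_vG_v$, with $G_v$ negative whenever $g_v\geq 2$. We apply Lemma \ref{neg} and the K\"unneth formula.
\begin{itemize}
\item[-] If $c=2$ some vertex has $g_v\geq 2$, because $g\geq 4$. So $H^0$ vanishes.
\item[-] If $c=1$ either some vertex has $g_v\geq 3$ and $n_v\leq 2$, or there are two vertices of genus $2$. In both cases $H^1$ vanishes.
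\end{itemize}

For general $n$ consider $p:\cC^n_g\rightarrow\cM_g$. The tangent bundle of $\cC^n_g$ is an extension of $p^*T_{\cM_g}$ by $\bigoplus\omega_i^{-1}$, and
$$R^1p_*\cO=(\mathbb{E}^\vee)^{\oplus n},\qquad p_*\omega_i^{-1}=0,\qquad R^1p_*\omega_i^{-1}=T_{\cM_g}.$$
By the Leray spectral sequence we are left to show that $T_{\cM_g}$, $T_{\cM_g}\otimes\mathbb{E}^\vee$ and $\mathbb{E}^\vee$ have no sections on $\cM_g$. The duals of the first two are ample on complete curves. A section of $\mathbb{E}^\vee$ vanishes at every hyperelliptic point, where the stabilizer contains an element acting by $-1$. Since $\mathbb{E}$ is nef, the section vanishes on every complete curve through such a point, hence everywhere.
\end{proof}

\begin{Lemma}\label{fin}
If $g\geq 4$, every line bundle on $C^n_g$ has a finite dimensional space of sections.
\end{Lemma}
\begin{proof}
The line bundle and its sections extend to $\cC^n_g$. Its direct image on $M_g$ is coherent and torsion-free, so it embeds in a direct sum of line bundles defined on the Satake compactification. Sections of the latter extend across the boundary, which has codimension two.
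\end{proof}

\section{Uniruled subvarieties of $\cC^n_g$}\label{uni}

We begin with $n=0$. We bound the slope of the curves covering a subvariety of codimension two, and then show that rational curves would violate this bound. Fix $h=20$ and suppose $g\geq 100$. Attaching a fixed smooth pointed curve of genus $g-h$ defines a morphism $j:\cMb_{h,1}\rightarrow\cMb_g$.

\begin{Lemma}\label{tail}
The closure $\overline Z$ of any subvariety $Z\subset M_g$ of codimension two meets the image of $j$.
\end{Lemma}
\begin{proof}
Suppose it does not. Then the class $z\in H^4(\cMb_g,\mathbb{Q})$ of $\overline Z$ vanishes on a neighborhood of the image of $j$. By opening the fixed node we map a circle bundle over $\cM_{h,1}$ into the intersection of this neighborhood with $\cM_g$. This map realizes the inclusion of the mapping class group of a subsurface of genus $h$ with one boundary component, so it induces an isomorphism on $H^4$ by Harer's stability theorem \cite{Har}. Hence $z$ vanishes on $\cM_g$. Now $\Delta_1^\circ=\cM_{1,1}\times\cM_{g-1,1}$, and the first factor is rationally acyclic. The same argument, applied to $\{E\}\times\cM_{h-1,2}$ inside $\cMb_{h,1}$ for an elliptic curve $E$, shows that $z$ vanishes on $\Delta_1^\circ$.

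Let $W=\cM_g\cup\Delta_1^\circ$, and let $i:\Delta^\circ_1\rightarrow W$ be the inclusion. By the Gysin sequence $z_{|W}=i_*\alpha$ with $\alpha\in H^2(\cM_{g-1,1},\mathbb{Q})$, and $0=i^*z=-c_1(\omega)\alpha$. In the stable range the cohomology of $\cM_{g-1,1}$ is a polynomial ring in $c_1(\omega)$ over that of $\cM_{g-1}$ \cite{Loo}. So $\alpha=0$ and $z_{|W}=0$. On the other hand, hyperplane sections of the Satake compactification represent a multiple of $\lambda^{3g-5}$ by a complete surface in $W$, and $\lambda^{3g-5}\cdot\overline Z>0$. This is a contradiction.
\end{proof}

From now on, the degree of a divisor class on a given curve is denoted by the same symbol as the class.

\begin{Lemma}\label{slope}
For all sufficiently large $g$ the following holds. If $Z\subset M_g$ has codimension two, every complete irreducible curve in $\overline Z$ through a general point of $Z$ satisfies $\delta+3\delta_1\leq 6.1\,\lambda$.
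\end{Lemma}
\begin{proof}
Let $D$ be the gonality divisor of \cite{HM} if $g$ is odd, and the Hurwitz divisor of \cite[Theorem 1.1]{GK} if $g$ is even. It contains no boundary divisor. Rescale it so that its class is $a\lambda-\delta_0-\sum_{i\geq1} b_i\delta_i$. By the formulas in those papers, as $g\rightarrow\infty$ we have $a\rightarrow 6$ and $b_i\rightarrow 6i$ for each fixed $i$, and $b_i\geq 1$ for all $i$ once $g$ is large.

Let $\mu$ be the multiplicity of $D$ at a general point of $Z$. We claim that $\mu$ is bounded independently of $g$ and $Z$. If the attached curve is general then $j^*D$ is an effective $\mathbb{Q}$-divisor. Its class depends only on $a,b_1,\dots,b_h$, so it stays in a bounded set. Pull it back to a fixed smooth projective variety covering $\cMb_{h,1}$. There the multiplicity at any point is at most the degree in a fixed projective embedding. By Lemma \ref{tail}, and since multiplicities do not decrease under specialization or pull-back, this degree bounds $\mu$.

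Let $P\rightarrow\cMb_g$ be a smooth finite cover of a curve as in the statement. A line subbundle $L\subset\cE_{|P}$ gives an effective divisor of class $2\omega-\pi^*L$ on the total space of the family. Intersecting with the nef class $\omega$ we find
$$\deg L\leq\frac{\kappa}{g-1}.$$
This holds on all finite covers of $P$. So the twist of $\cE^\vee$ by $\kappa/(g-1)$ is nef on $P$, and so are its symmetric powers. Choose $c$ such that $cD$ is integral. The equation of $cD$ vanishes to order at least $c\mu$ along $P$, with equality at the general point. Its term of order $c\mu$ is a non-zero map
$$\cO(-cD)_{|P}\rightarrow\Sym^{c\mu}\Omega_{\cMb_g|P}\subset\Sym^{c\mu}\cE_{|P}.$$
Therefore $D\cdot P\geq-\mu\kappa/(g-1)\geq-12\mu\lambda/(g-1)$, and the statement follows.
\end{proof}

A rational curve in $\Mb_g$ lifts to the stack only as an orbifold curve, and we need to control its orbifold points. If $\gamma\in\Aut(C)$, let $m(\gamma)$ be the degree of $\omega_C$ on the union $C'$ of the components that are not fixed pointwise by $\gamma$.

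\begin{Lemma}\label{age}
If $g\geq 4$ and $a(\gamma)<3$, then $m(\gamma)$ and the order of $\gamma$ are bounded by a constant independent of $g$.
\end{Lemma}
\begin{proof}
Let $C_v$ be the normalized components of $C$, let $\Sigma_v\subset C_v$ be the points over the nodes, and set $\chi_v=\deg\omega_{C_v}(\Sigma_v)$ and $V_v=H^0(\omega_{C_v}^2(\Sigma_v))$. Then $\dim V_v\geq\chi_v-1$. The cotangent space of $\cMb_g$ is an extension of $\bigoplus V_v$ by a sum of lines indexed by the nodes. If $\gamma$ permutes cyclically $\ell\geq 2$ summands of dimension $d$, they contribute at least $d(\ell-1)/2\geq d\ell/4$ to the age. So fewer than $12$ nodes are moved. There are two kinds of components in $C'$.
\begin{itemize}
\item[-] Components which are not mapped to themselves. For these $\sum\dim V_v<12$. If $V_v=0$ then $C_v$ is rational with three special points, and one of its nodes is moved, since otherwise $g=2$. So the sum of the $\chi_v$ is bounded.
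\item[-] Components on which $\gamma$ acts with order $r\geq 2$. The bundle $\omega_{C_v}^2(\Sigma_v)$ has degree at most $2\chi_v$, and any $\chi_v-1$ points impose independent conditions on its sections. If $r<\chi_v$, evaluation on free orbits shows that $V_v$ contains $\lfloor(\chi_v-1)/r\rfloor$ copies of the regular representation, so the age is at least $(\chi_v-1)/8$. If $r\geq\chi_v$, a non-zero eigenvector cannot vanish on three free orbits, so the eigenspaces have dimension at most $3$. Since $r\leq 42\chi_v$ by the Hurwitz bound, the age is then at least $\frac{1}{42\chi_v}\sum_{i=0}^{\chi_v-2}\lfloor i/3\rfloor$. In either case $\chi_v$ and $r$ are bounded.
\end{itemize}
It remains to bound the number of components of the second kind. Those where $\gamma$ acts non-trivially on $V_v$ contribute at least $1/r$ each, and at most $22$ contain a moved node. On any other, $\gamma$ extends to all deformations of $(C_v,\Sigma_v)$, so the type of this pointed curve is $(0,3)$, $(0,4)$, $(1,1)$ or $(1,2)$. As $g\geq 4$ and none of its nodes is moved, the component is a smooth or nodal elliptic tail with its involution. Such a tail is either attached to one of the components of $C'$ already counted, or to a component fixed pointwise. In the latter case its node contributes $1/2$ to the age.

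Hence $m(\gamma)$ is bounded. So is the order of $\gamma$, because $\gamma$ is determined by its action on $C'$, which is a union of stable pointed curves of bounded total degree.
\end{proof}

\begin{Proposition}\label{uniMg}
There is $g_0$ such that, for $g\geq g_0$, no subvariety of $M_g$ of codimension at most two is uniruled.
\end{Proposition}
\begin{proof}
Suppose that $Z$ is such a subvariety. Passing to a subfamily of rational curves we may assume that it has codimension two. There are a smooth variety $S$ and a generically finite dominant morphism $Y=\PP^1\times S\rightarrow\overline Z$. The general curve in $Z$ has no automorphisms. So, after an \'etale base change on $S$, the morphism lifts to a representable morphism to $\cMb_g$ from a root stack of $Y$ along a disjoint union $G$ of sections. We take $G$ to consist of the sections along which the stable limit is singular or the root is non-trivial. Let $P=\PP^1\times\{s\}$ be general. Degrees will be computed on the orbifold curve over $P$.

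For $p\in P\cap G$ let $C_p$ be the stable limit. Let $x$ be a local equation of $G$ and $x=u^r$ the root. The substitution $u\mapsto e^{2\pi i/r}u$ induces an automorphism $\gamma_p$ of $C_p$ of order $r$. We write $\delta(p),\delta_1(p)\in\frac1r\mathbb{Z}$ for the local contributions to $\delta,\delta_1$.

Choose near $p$ a frame of $\cE$ made of eigenvectors $e_i$ with eigenvalues $e^{2\pi \sqrt{-1}a_i}$, $0\leq a_i<1$, and put $\alpha_p=\sum a_i$. The invariant sections of $\cE$ with poles of order less than $1$ in $x$ form a vector bundle $\cE'$ on $P$, with local frame $x^{-a_i}e_i$. Thus
$$\deg\cE'=13\lambda-\delta+\sum_p\alpha_p.$$
This construction is functorial. Applying it to $\Omega_{\cMb_g}\subset\cE$ and taking determinants we get
\begin{equation}\label{ages}
a(\gamma_p)\leq\alpha_p+\delta(p).
\end{equation}
Applying it to the pull-back of logarithmic forms we get a generically surjective map $\cE'\rightarrow\Omega_Y(\log G)_{|P}$. The target has degree $|P\cap G|-2$, and the kernel is a sum of two line bundles.

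Let $L$ be one of them. It gives a rational section of $\omega^2\otimes\pi^*L^{-1}$ on the family, whose only poles lie along components of the curves $C_p$ and have order less than $1$ in $x$. Along a component fixed pointwise by $\gamma_p$ the order is an integer, by invariance, so there is no pole. Intersecting with $\omega$ we get $(2g-2)\deg L\leq 2\kappa+\sum m(\gamma_p)$. Therefore
\begin{equation}\label{glob}
|P\cap G|-2\geq 13\lambda-\delta+\sum_p\alpha_p-\frac{2\kappa+\sum_p m(\gamma_p)}{g-1}.
\end{equation}
We claim that, for $g$ large, every $p\in P\cap G$ satisfies
\begin{equation}\label{local}
1+\frac{m(\gamma_p)}{g-1}\leq\alpha_p+1.1\,\delta(p)+5\delta_1(p).
\end{equation}
\begin{itemize}
\item[-] If $\gamma_p=1$ then $m(\gamma_p)=0$ and $\delta(p)\geq 1$.
\item[-] If $a(\gamma_p)\geq 3$ the claim follows from (\ref{ages}), because $m(\gamma_p)\leq 2g-2$.
\item[-] Otherwise $m(\gamma_p)$ and $r$ are bounded by Lemma \ref{age}. So for $g$ large $C_p$ is singular, and $m(\gamma_p)/(g-1)\leq 0.1/r\leq 0.1\,\delta(p)$. Moreover $a(\gamma_p)+5\delta_1(p)\geq 1$ by Theorem \ref{RT}, since in the exceptional case both $a(\gamma_p)$ and $\delta_1(p)$ are at least $1/6$. We conclude by (\ref{ages}).
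\end{itemize}
Sum (\ref{local}) over $p$, and use (\ref{glob}) together with $\kappa\leq 12\lambda$. For $g$ large we obtain $12.9\,\lambda<2.1\,\delta+5\delta_1$. But by Lemma \ref{slope} the right hand side is at most $2.1\cdot 6.1\,\lambda=12.81\,\lambda$. This is absurd, since $\lambda\geq 0$.
\end{proof}

\begin{Proposition}\label{uniC}
For all but finitely many $(g,n)$ with $g\geq 4$, no subvariety of $C^n_g$ of codimension at most two is uniruled.
\end{Proposition}
\begin{proof}
Let $Z$ be such a subvariety and $W$ the closure of its image in $M_g$. If $g\geq g_0$ the general curve $C$ in $W$ has no automorphisms. As $C^n$ contains no rational curves $W$ is uniruled, against Proposition \ref{uniMg}. So it is enough to fix $g\geq 4$ and bound $n$.

Let $m=n-2\geq 1$. After reordering the points, $Z$ dominates the whole preimage $Z'$ of $W$ in $C^m_g$. The general fiber of $Z\dashrightarrow Z'$ lies in the square of a curve of genus $g$, so $Z'$ is uniruled. Take a generically finite dominant map $Y=\PP^1\times S\dashrightarrow Z'$ and a general $P=\PP^1\times\{s\}$. Let $w_i\geq0$ be the degree of $\omega$ under the $i$-th map $P\rightarrow\Mb_{g,1}$, and assume that $w_1$ is the smallest.

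Let $\Theta\subset\Mb_{g,1}$ be the locus of pointed curves which are singular or have automorphisms, and let $G\subset Y$ be its preimage under the first map. Then $G\neq Y$, and as before we may assume that $G$ is a disjoint union of sections. The set $\Theta$ is cut out by sections of a multiple of the ample class $\omega+\pi^*\kappa$. So by (\ref{ara}) there is a constant $c$, depending only on $g$, such that $|P\cap G|\leq cw_1$.

After shrinking $S$, all the $m$ maps lift to morphisms from a root stack of $Y$ along $G$ to $\cMb_{g,1}$. The logarithmic cotangent bundle of $\cMb_{g,1}$ is an extension of $\omega$ by $\cE$. Let $\mathcal{Q}$ be the saturation of the image of $\cE$ in $\Omega_Y(\log G)$, on the orbifold curve over $P$. Since $\cE$ is nef, $\deg\mathcal{Q}\geq 0$. The induced map $\bigoplus_{i=1}^m\omega_i\rightarrow\Omega_Y(\log G)/\mathcal{Q}$ is generically an isomorphism, because $Z'$ is the whole preimage of $W$. Hence
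$$mw_1\leq|P\cap G|-2<cw_1,$$
and so $m<c$.
\end{proof}

\section{Deformations of the birational models of $\Mb_{g,n}$}\label{bir}

Discard the finitely many exceptions of Proposition \ref{uniC}, and the pair $(4,0)$. For the rest of the paper $(g,n)$ is one of the remaining pairs, and $M=C^n_g$. The complement of $M$ in $\cC^n_g$ has codimension at least three. So, by Proposition \ref{van}, Proposition \ref{uniC} and Lemma \ref{fin}, the smooth quasi-projective variety $M$ has the following properties.
\begin{itemize}
\item[(a)] $H^1(M,\cO_M)=H^1(M,T_M)=0$.
\item[(b)] No subvariety of $M$ of codimension at most two, including $M$ itself, is uniruled.
\item[(c)] Every line bundle on $M$ has a finite dimensional space of sections.
\end{itemize}
Theorems \ref{main} and \ref{mrc} use nothing else about $M$. Fix a smooth projective compactification $\Mb$ of $M$.

\begin{Lemma}\label{proper}
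Let $X$ be a klt projective variety and $X\dashrightarrow M$ a dominant rational map. There are open subsets $V\subset X$ and $U\subset M$, with $M\setminus U$ of codimension at least three, such that the map restricts to a proper morphism $f:V\rightarrow U$.
\end{Lemma}
\begin{proof}
Choose a resolution $\nu:\widetilde X\rightarrow X$ on which the map becomes a morphism $\rho:\widetilde X\rightarrow\Mb$. Let $I\subset X$ be the closed set of points $x$ for which $\rho(\nu^{-1}(x))$ is not a point. By Theorem \ref{RCC} the closed set $J=\rho(\nu^{-1}(I))$ is covered by rational curves, so its components are uniruled. By (b) the complement of $U=M\setminus J$ in $M$ has codimension at least three. Now $\rho^{-1}(U)$ is a union of fibers of $\nu$, all contracted by $\rho$. So $V=\nu(\rho^{-1}(U))$ is open, and since $X$ is normal $\rho$ descends to a proper morphism $V\rightarrow U$.
\end{proof}

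The next proposition is the core of the argument. When the map is birational its fibers are points, and $\cH$ is $\cX$ itself.

\begin{Proposition}\label{key}
Let $\cX\rightarrow\Spec R$ be flat and projective, and suppose that its closed fiber $X$ is a klt variety. Let $X\dashrightarrow M$ be a dominant rational map whose general fiber $F$ is rationally connected, possibly a point. Then the Hilbert scheme of $\cX$ over $R$ is smooth over $R$ at $[F]$. If $\cH$ is its irreducible component through $[F]$, then $\cH_K$ is birational to $M_K$.
\end{Proposition}
\begin{proof}
Take $f:V\rightarrow U$ as in Lemma \ref{proper}. By (a) we have $H^1(U,\cO_U)=H^1(U,T_U)=0$. Since $X$ has rational singularities, \cite[Theorem 7.1]{Ko1} applied to $\rho$ gives $Rf_*\cO_V=\cO_U$.

\textit{Step 1: formal trivialization.} Let $V_k$ be the open subscheme of $\cX\times_R S_k$ supported on $V$. As $R^1f_*\cO_V=0$, the sheaves $f_*\cO_{V_k}$ define a compatible system of flat deformations of $U$ over the $S_k$. Since $H^1(U,T_U)=0$ they can be trivialized compatibly. So we obtain compatible proper $S_k$-morphisms
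$$f_k:V_k\rightarrow U\times S_k.$$

\textit{Step 2: maps to the Hilbert scheme.} Let $U^\circ\subset U$ be the open set over which $f$ is flat. Its complement has codimension at least two. By the fiberwise criterion $f_k$ is flat over $U^\circ\times S_k$, so it defines a morphism $\phi_k$ from $U^\circ\times S_k$ to the Hilbert scheme of $\cX$ over $R$. For $u\in U^\circ$ the fiber $F=f^{-1}(u)$ is regularly embedded in $X$, with normal bundle $T_uU\otimes\cO_F$. By base change $H^0(\cO_F)=\CC$ and $H^1(\cO_F)=0$. Hence the Hilbert scheme is smooth over $R$ at $[F]$, and $\phi_0$ is \'etale to its closed fiber. Being injective, $\phi_0$ is an open immersion into the closed fiber.

Let $A$ be a sufficiently high power of a relatively ample line bundle on $\cX$, and let $\cH\subset\PP^r_R$ be the associated Pl\"ucker embedding. Then $\phi_k^*\cO(1)=\det Rf_{k*}A$ on $U^\circ\times S_k$. The point is that the right hand side is defined on all of $U\times S_k$. Indeed $A$ is flat over $S_k$, so the derived restriction of $Rf_{k*}A$ to the smooth variety $U$ is the perfect complex $Rf_*(A_{|V})$. Therefore $Rf_{k*}A$ is perfect, and it has a determinant $L_k$, compatible with change of $k$ \cite{KM}. Since $H^1(U,\cO_U)=0$, the $L_k$ are compatibly isomorphic to the pull-backs of $L=L_0$.

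\textit{Step 3: algebraization.} The bundle $L$ extends to $M$, and so do its sections over $U^\circ$. By (c) the space $H^0(U^\circ,L)$ is finite dimensional. Hence the pull-backs of the coordinates of $\PP^r_R$ under the $\phi_k$ define elements
$$\sigma_0,\dots,\sigma_r\in\varprojlim_k H^0(U^\circ,L)\otimes R/t^{k+1}=H^0(U^\circ,L)\otimes_\CC R=H^0(U^\circ_R,L).$$
They have no common zero on the closed fiber. If a form $Q$ of degree $d$ over $R$ vanishes on $\cH$, then $Q(\sigma)\in H^0(U^\circ,L^d)\otimes_\CC R$ is divisible by every power of $t$, so it is zero. We get an $R$-morphism $\phi$, from a Zariski neighborhood of the closed fiber of $U^\circ_R$ to $\cH$, which extends $\phi_0$. Source and target are smooth over $R$ along $U^\circ$, so $\phi$ is \'etale there. Thus $\phi$ makes the function field of $M_K$ a finite extension of the function field of $\cH_K$.

\textit{Step 4: the degree.} Let $v$ be the valuation given by the divisor $\phi_0(U^\circ)$ of $\cH$. Its residue field is $\CC(M)$. Let $w$ be any extension of $v$ to the function field of $M_K$. The residue field of $w$ is finite over $\CC(M)$, so by (b) it is not the function field of a ruled variety. By Theorem \ref{Abh}, $w$ is the order of vanishing along the closed fiber of $\Mb_R$. So $v$ has only one extension, and its ramification index and residue degree are both $1$. Since the field extension is separable, it has degree one.
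\end{proof}

\begin{Theorem}\label{main}
Let $\cX\rightarrow B$ be a flat projective family over a connected scheme of finite type. Suppose that a fiber $X_0$ is a klt variety birational to $\Mb_{g,n}$.
\begin{itemize}
\item[-] If $B$ is a smooth curve, then all but finitely many fibers are birational to $\Mb_{g,n}$.
\item[-] If all fibers are varieties with canonical singularities, then all of them are birational to $\Mb_{g,n}$.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $B$ be a smooth curve, and identify $R$ with its completed local ring at $0$. By Proposition \ref{key}, $\cX_K$ is birational to $M_K$. The existence of a birational map is not affected by an extension of algebraically closed fields. So, after replacing $B$ by a finite cover, $\cX$ is birational to $\Mb\times B$ over $B$. This proves the first statement.

Any two points of a connected base are joined by a chain of curves, so for the second statement we may stay in the same situation. By Theorem \ref{Kaw} the variety $\cX$ has canonical singularities. For $b\in B$, the divisor $\Mb\times\{b\}$ defines a valuation whose center on $\cX$ lies in $X_b$. This divisor is not uniruled, so by Theorem \ref{RCC} it is not exceptional over $\cX$. Hence its center is $X_b$, and $X_b$ is birational to $\Mb$.
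\end{proof}

\begin{Corollary}
For all but finitely many $(g,n)$ with $g\geq 4$, the canonical model of $\Mb_{g,n}$ is an isolated point of the moduli space of canonically polarized varieties with canonical singularities.
\end{Corollary}
\begin{proof}
All members of a connected family containing it are birational by Theorem \ref{main}, and birational canonical models are isomorphic.
\end{proof}

\section{Deformations of fibrations over $\Mb_{g,n}$}\label{fib}

We now consider varieties of larger dimension. Recall that the maximal rationally connected (MRC) fibration of a smooth projective variety is proper over a dense open subset of its base \cite[IV.5]{Ko4}, and that this base, the MRC quotient, is not uniruled \cite{GHS}.

\begin{Theorem}\label{mrc}
Let $\cX\rightarrow B$ be a smooth projective family of varieties over a connected scheme of finite type. If the MRC quotient of one fiber is birational to $\Mb_{g,n}$, then so is the MRC quotient of every fiber.
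\end{Theorem}
\begin{proof}
We may assume that $B$ is a smooth curve. Fix any $b\in B$ and identify $R$ with the completed local ring at $b$. Let $Q_b$ be the MRC quotient of $X_b$, and let $F$ be a general fiber of the MRC fibration. As in Step 2 above, the relative Hilbert scheme is smooth over $R$ at $[F]$, and near this point its closed fiber is an open subset of $Q_b$. Let $\cH$ be the component through $[F]$. The general members of $\cH_K$ are rationally connected \cite[IV.3.11]{Ko4} and sweep out a dense subset of $\cX_K$. Conversely, the MRC fibers of the geometric generic fiber specialize to rationally chain connected cycles through very general points of $X_b$, so their dimension is at most $\dim F$. Hence the general members of $\cH_K$ are the MRC fibers, and $\cH_K$ is birational to the MRC quotient of $\cX_K$.

Apply this at the given fiber. By Proposition \ref{key}, after a finite base change the MRC quotient of the generic fiber is birational to $M$ over $\CC(B)$. Now apply it at an arbitrary point $b$. The divisor of $\cH$ birational to $Q_b$ defines a valuation of the function field of $M_K$ with residue field $\CC(Q_b)$. Since $Q_b$ is not uniruled, Theorem \ref{Abh} gives $\CC(Q_b)\cong\CC(M)$.
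\end{proof}

For a fibration with arbitrary fibers the sheaf $R^1f_*\cO$ need not vanish. The following lemma replaces its vanishing.

\begin{Lemma}\label{hom}
Let $f:X\rightarrow Y$ be a fibration, with $X$ smooth and $Y$ a klt variety birational to $\Mb_{g,n}$. Then $\Hom(\Omega_Y,R^1f_*\cO_X)=0$.
\end{Lemma}
\begin{proof}
Let $d=\dim X-\dim Y$. By \cite{Ko1,Ko2} the complex $Rf_*\omega_X$ is the sum of its cohomology sheaves, these vanish in degrees greater than $d$, and $R^df_*\omega_X=\omega_Y$ because $Y$ has rational singularities. As $Y$ is Cohen-Macaulay, $\mathcal{E}xt^1(\omega_Y,\omega_Y)=0$. So Grothendieck duality gives
$$R^1f_*\cO_X\cong\mathcal{H}om(R^{d-1}f_*\omega_X,\omega_Y),$$
which is torsion-free. It is therefore enough to show that any map $\theta:\Omega_Y\rightarrow R^1f_*\cO_X$ vanishes at a general point.

By Lemma \ref{proper}, $Y$ and $M$ have a common open subset $U^\circ$ whose complement in $\cC^n_g$ has codimension at least two. Cut $U^\circ$ with $3g-4$ general hyperplane sections of the Satake compactification and $n$ general very ample divisors of the coarse space of $\cC^n_g$. We obtain a smooth complete curve $P\subset U^\circ$ through a general point, with non-constant map to $\cM_g$, and by Bertini's theorem $W=f^{-1}(P)$ is smooth. The bundle $\Omega_{Y|P}$ is an extension of $\bigoplus\omega_i$ by $\cE$. Since $\cE_{|P}$ is ample, and so are the $\omega_i$ by (\ref{ara}), $\Omega_{Y|P}$ is ample. On the other hand $R^1f_*\cO_W$ is dual to $R^{d-1}f_*\omega_{W/P}$, which is nef by the semipositivity of Hodge bundles \cite[Section 2]{Ko2}. So the composition
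$$\Omega_{Y|P}\rightarrow(R^1f_*\cO_X)_{|P}\rightarrow R^1f_*\cO_W$$
is zero. The second map is generically an isomorphism, hence $\theta=0$.
\end{proof}

\begin{Theorem}
Let $\cX\rightarrow B$ be a smooth projective family over a smooth connected curve. If a fiber $X$ has a fibration onto a klt variety birational to $\Mb_{g,n}$, then all but finitely many fibers have a fibration onto a variety birational to $\Mb_{g,n}$.
\end{Theorem}
\begin{proof}
Let $f:X\rightarrow Y$ be the fibration. Pass to the completed local ring $R$ of $B$, and put $X_k=\cX\times_RS_k$. We show by induction that $f_*\cO_{X_{k+1}}\rightarrow f_*\cO_{X_k}$ is surjective. The connecting map $f_*\cO_{X_k}\rightarrow R^1f_*\cO_X$ is an $R$-linear derivation, and its target is killed by $t$. By induction $f_*\cO_{X_k}/t=\cO_Y$. So the connecting map factors through a derivation of $\cO_Y$, which is zero by Lemma \ref{hom}.

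Thus the sheaves $f_*\cO_{X_k}$ define a flat formal deformation of $Y$, and $f$ extends to it. Since $Y$ and $\Mb_{g,n}$ have rational singularities, and $H^2(\Mb_{g,n},\mathbb{Q})$ is spanned by divisor classes \cite{AC}, we have $H^2(Y,\cO_Y)=0$. So an ample line bundle lifts. By Grothendieck's existence theorem there are a flat projective $R$-scheme $\cY$ with closed fiber $Y$, and a morphism $\cX_R\rightarrow\cY$ under which the direct image of $\cO_{\cX_R}$ is $\cO_{\cY}$. By Proposition \ref{key}, $\cY_K$ is birational to $M_K$. The fibration $\cX_K\rightarrow\cY_K$ and this birational map are defined over a variety dominating $B$, and we conclude by specializing to its general points.
\end{proof}

\begin{Remark}
We do not know whether the last theorem holds for every dominant rational map $X\dashrightarrow\Mb_{g,n}$ with irreducible general fiber. Theorem \ref{mrc} settles the case of rationally connected fibers.
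\end{Remark}

\end{document}
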